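\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Schubert multiplicities and $F$-rationality]{Schubert multiplicities, $F$-rationality,\\ and type $D$ quiver loci}
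\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Schubert expansion of an arbitrary subvariety of a flag variety restricts where that subvariety can have non-rational singularities. The result holds in characteristic zero, in positive characteristic (where the conclusion is $F$-rationality), and in mixed characteristic. In particular, every multiplicity-free subvariety of a flag variety in positive characteristic is $F$-rational, and so are the affine cones over it. This strengthens a theorem of Brion. It follows that orbit closures of type $D$ quivers, and Borel orbit closures in double Grassmannians and in $GL(a+b)/GL(a)\times GL(b)$, are $F$-rational in every positive characteristic, and that Gorenstein type $D$ quiver loci are Frobenius split.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
An orbit closure in a representation variety of a quiver is called a \emph{quiver locus}. Much of what is known about the singularities of quiver loci comes from comparing them with subvarieties of flag varieties. In type $A$ these subvarieties are Schubert varieties \cite{BZ02,KR15}. In type $D$ they are closures of orbits of $GL(a)\times GL(b)$ \cite{BZ02,KR21}.

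In positive characteristic, the standard tool for Schubert varieties is a Frobenius splitting of the flag variety compatible with all of them \cite{BK05}. Kinser and Rajchgot showed that there is in general no such splitting in type $D$, and they left open whether the individual loci are split \cite[\S 8]{KR21}. So a different method is needed to understand how Frobenius acts on these singularities.

The two families do share a numerical property: they are \emph{multiplicity-free}, meaning that all coefficients in their Schubert expansions are $0$ or $1$. Brion proved that this property alone forces a subvariety to be normal and Cohen--Macaulay, with rational singularities in characteristic zero \cite{Bri03}. His theorem raises three questions, which we answer here.
\begin{enumerate}
\item Does the Schubert expansion also control the Frobenius action on the singularities?
\item Does it control the singularities of models in mixed characteristic?
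\item What does it say when some of the coefficients are larger than $1$?
\end{enumerate}

\subsection{Summary of results and methods}
Let $k$ be an algebraically closed field. The base ring $R$ is either $k$ itself, of any characteristic, or a complete discrete valuation ring whose residue field $k$ has positive characteristic. Let $G$ be a split reductive group over $R$, with Borel subgroup $B$ and Weyl group $W$, and let $X=G/B$. For $w\in W$, we denote by $X_w$ the Schubert variety of dimension $\ell(w)$ in the closed fiber $X_k$, and by $X^w$ the opposite Schubert variety of codimension $\ell(w)$. A \emph{subvariety} of $X$ is an integral closed subscheme $V$ which is flat over $R$. We write
\[
[V_k]=\sum_{w\in W}c_w(V)\,[X_w]
\]
in the Chow group of $X_k$. The $c_w(V)$ are nonnegative integers, and they can equally be computed on the generic fiber.

We say that $V$ is \emph{$+$-rational} at a point if it is Cohen--Macaulay there and the trace map on canonical sheaves is surjective there for every alteration of $V$ (Definition \ref{def:plus}). In characteristic zero this means that the singularity is rational. In characteristic $p$ it means that the singularity is $F$-rational. It always implies normality. Our main result is the following.

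\begin{theorem}\label{thm:main}
Let $V$ be a subvariety of $X$.
\begin{enumerate}[(i)]
\item Let $v\in W$, and suppose that $c_w(V)\leq 1$ for all $w\geq v$ in Bruhat order. Then for general $g\in G(k)$, the scheme $V$ is $+$-rational at every point of $V\cap gX^v$.
\item Let $Z$ be a subvariety of $X_k$ contained in $V$, and suppose that $c_v(Z)>0$ for some $v$ as in (i). Then $V$ is $+$-rational at a general point of $Z$.
\item If $V$ is multiplicity-free, then $V$ is $+$-rational everywhere. The same is true for multiplicity-free subvarieties of partial flag varieties $G/P$.
\end{enumerate}
\end{theorem}

Part (ii) is a test for the singularity of $V$ along $Z$ that uses only the two classes $[V]$ and $[Z]$. Part (iii) has the following consequences for degenerations and for projective embeddings.

\begin{corollary}\label{cor:degenerations}
Let $R$ be a discrete valuation ring as above, and let $V\subseteq G/P$ be the closure of a multiplicity-free subvariety of the generic fiber. Then $V$ is $+$-rational, and $V_k$ is reduced and Cohen--Macaulay.
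\end{corollary}

\begin{corollary}\label{cor:cones}
Let $R=k$ have positive characteristic, let $V\subseteq G/P$ be a multiplicity-free subvariety, and let $L$ be an ample line bundle on $G/P$. Then $\bigoplus_{n\geq 0}H^0(V,L^n)$ is an $F$-rational ring.
\end{corollary}

Returning to quivers, we obtain the following.

\begin{corollary}\label{cor:typeD}
Over an algebraically closed field of any positive characteristic, the following varieties are $F$-rational:
\begin{enumerate}[(i)]
\item quiver loci of types $A$ and $D$, in any orientation;
\item Borel orbit closures in double Grassmannians;
\item Borel orbit closures in $GL(a+b)/GL(a)\times GL(b)$.
\end{enumerate}
Every Gorenstein type $D$ quiver locus is strongly $F$-regular, and in particular Frobenius split.
\end{corollary}

The last statement answers the question of \cite{KR21} only in part. We do not decide it for loci that are not Gorenstein, and we obtain no corresponding statement for quivers of type $E$.

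We now outline the proof of Theorem \ref{thm:main}. Each simple reflection $s$ makes $X$ into a $\PP^1$-bundle. In Section \ref{sect:prelim} we recall how Schubert expansions behave under these projections, and we collect what we need about alterations.

Section \ref{sect:lifting} contains the key local statement (Proposition \ref{prop:lifting}). It concerns a subscheme of a $\PP^1$-bundle that maps birationally onto a $+$-rational base, and it says that $+$-rationality can fail on a fiber only if it fails on the entire projective line. The proof is a diagram chase in local cohomology, in which the obstructing class is killed by passing to a further alteration.

In Section \ref{sect:proof} we choose a projection that is generically finite on a component of the locus where $V$ is not $+$-rational. Either this projection has degree at least two on $V$, which produces a multiplicity, or the failure of $+$-rationality passes to a subvariety of larger dimension. We conclude by descending induction. The corollaries are proved in Sections \ref{sect:cones} and \ref{sect:Frobenius}.

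\subsection{Relation to existing literature}

\subsubsection*{Multiplicity-free subvarieties}
Over a field, the normality and Cohen--Macaulayness in Theorem \ref{thm:main}(iii), and all of (iii) in characteristic zero, are due to Brion \cite{Bri03}. He also constructed a degeneration to a reduced Cohen--Macaulay union of Schubert varieties. The descending induction along $\PP^1$-bundles, and the idea of showing that a bad locus is a union of their fibers, are his as well \cite{Bri01,Bri03}. What we add is the local statement for alterations, which applies in all characteristics, and a form of the induction that allows multiplicities.

Some cases of $F$-rationality were known. Schubert varieties are globally $F$-regular \cite{LRT06}. Irreducible polynomials with square-free support define rational singularities by Bath, Musta\c{t}\u{a}, and Walther \cite{BMW}, and $F$-rational ones by Conca, De Stefani, N\'u\~nez-Betancourt, and Smirnov \cite{CDNS}. These are the multiplicity-free hypersurfaces in $(\PP^1)^n$. For higher codimension in such products, see the work of Eur, Fink, and Larson \cite{EFL}. We claim no priority for products of projective spaces over a field.

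\subsubsection*{Type $D$ quivers}
Bobi\'nski and Zwara proved that type $D$ quiver loci are normal and Cohen--Macaulay, with rational singularities in characteristic zero \cite{BZ02}. They have rational resolutions in all characteristics, by the work of Achinger and Perrin \cite{AP16} and the comparison in \cite{KR21}. A rational resolution does not imply $F$-rationality, as rational double points in small characteristic show.

\subsubsection*{Alterations}
The description of $F$-rationality by trace maps is due to Blickle, Schwede, and Tucker \cite{BST15}, building on work of Smith \cite{Smi97}. The vanishing theorem on which we rely comes from work of Hochster and Huneke \cite{HH92} and of Bhatt \cite{Bha12,Bha20}. We use it in the form given in \cite{BMP23}.

\subsection*{Remark on the base ring}
All schemes are separated and of finite type over $R$, apart from localizations. If $V$ is integral, projective, and flat over $R$, then its closed points are the points of $V(k)$. Every point of $V$ specializes to one of these, and their local rings have dimension $\dim V$.

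\section{Preliminaries}\label{sect:prelim}

\subsection{Schubert expansions}
For a simple reflection $s$, let $p_s\colon X\to G/P_s$ be the corresponding projection, a Zariski locally trivial $\PP^1$-bundle. Given a subvariety $V$, set
\[
V^s:=p_s^{-1}(p_s(V)).
\]
This is again a subvariety. We call $V$ \emph{$s$-stable} if $V^s=V$. Otherwise $\dim V^s=\dim V+1$, and $V\to p_s(V)$ is generically finite of some degree $m_s(V)\geq 1$. We use the same notation for subvarieties of $X_k$, which is the case $R=k$.

\begin{lemma}\label{lem:raise}
Let $V$ be a subvariety of $X$ and $s$ a simple reflection.
\begin{enumerate}[(i)]
\item If $V$ is $s$-stable, then $c_w(V)=0$ whenever $ws>w$.
\item If $V$ is not $s$-stable, then $c_w(V)=m_s(V)\,c_{ws}(V^s)$ whenever $ws>w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $p_s^*p_{s*}$ on the Chow group sends $[X_w]$ to $[X_{ws}]$ if $ws>w$, and to zero otherwise. It sends $[V_k]$ to zero in case (i), and to $m_s(V)[(V^s)_k]$ in case (ii). When $R$ is not a field, the last sentence follows from the same statement on the generic fiber, since specialization commutes with proper pushforward and flat pullback \cite[\S 20.3]{Ful98}. Now compare coefficients.
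\end{proof}

For a closed subset $N\subseteq X_k$, define
\[
I(N):=\{v\in W \mid N\cap gX^v\neq\varnothing \text{ for all } g\in G(k)\}.
\]
The set of $g$ with $N\cap gX^v\neq\varnothing$ is closed. Thus $v\notin I(N)$ means that a general translate of $X^v$ misses $N$. Since $G(k)$ is irreducible, $I(N)$ is the union of the sets $I(Z)$ over the irreducible components $Z$ of $N$. Clearly $N\subseteq N'$ implies $I(N)\subseteq I(N')$.

\begin{lemma}\label{lem:ideal}
Let $Z$ be a subvariety of $X_k$. Then $v\in I(Z)$ if and only if $c_w(Z)>0$ for some $w\geq v$.
\end{lemma}

\begin{proof}
If $\ell(w)=\dim Z$, then $c_w(Z)$ is the intersection number of $Z$ and $X^w$. A general translate of $X^w$ meets $Z$ properly, so $c_w(Z)>0$ if and only if $w\in I(Z)$. Since $X^w\subseteq X^v$ for $w\geq v$, this proves one direction.

Conversely, let $v\in I(Z)$. Then $\ell(v)\leq\dim Z$, again because general translates meet properly, and we are done if equality holds. Otherwise, each $Z\cap gX^v$ is projective of positive dimension. It cannot lie in the open cell of $gX^v$, which is affine, so it meets $gX^{v'}$ for some $v'>v$. By irreducibility of $G(k)$, one $v'$ works for all $g$. We replace $v$ by $v'$ and repeat.
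\end{proof}

\subsection{Alterations}
An \emph{alteration} of an integral scheme $V$ is a proper, surjective, generically finite morphism $f\colon Y\to V$ with $Y$ integral. We write $\omega_V$ for the lowest nonzero cohomology sheaf of the dualizing complex of $V$. Grothendieck duality gives a trace map $f_*\omega_Y\to\omega_V$.

\begin{definition}\label{def:plus}
An integral scheme $V$ is \emph{$+$-rational} at a point $x$ if $\cO_{V,x}$ is Cohen--Macaulay and, for every alteration $f\colon Y\to V$, the trace map $f_*\omega_Y\to\omega_V$ is surjective at $x$.
\end{definition}

This depends only on a neighborhood of $x$, because alterations of open subsets extend by Nagata compactification. Over a field of characteristic zero it is equivalent to having a rational singularity, by Kempf's criterion. In characteristic $p$ it is equivalent to $F$-rationality \cite[\S 3]{BST15}.

For a point $x\in V$ and a bounded complex $\cF$ with coherent cohomology, let $H^i_x(\cF)$ denote the local cohomology of the stalk $\cF_x$ at the maximal ideal of $\cO_{V,x}$. We say that a class in $H^i_x(\cO_V)$ \emph{dies} on the alteration $f\colon Y\to V$ if its image in $H^i_x(\bR f_*\cO_Y)$ is zero. For $n=\dim\cO_{V,x}$, the map
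\[
H^n_x(\cO_V)\to H^n_x(\bR f_*\cO_Y)
\]
is Matlis dual to the trace map at $x$. So the trace is surjective at $x$ exactly when this map is injective. In particular, at a $+$-rational point no nonzero class, of any degree, dies on an alteration.

\begin{lemma}\label{lem:basic}
Let $V$ be an integral scheme and $x\in V$.
\begin{enumerate}[(i)]
\item If $\cO_{V,x}$ is regular, then $V$ is $+$-rational at $x$.
\item If $V$ is $+$-rational at $x$, then it is normal at $x$, and it is $+$-rational at every generization of $x$.
\item Let $q\colon V\to U$ be a smooth surjective morphism with geometrically integral fibers. If $V$ is $+$-rational at $x$, then $U$ is $+$-rational at $q(x)$.
\item Let $q\colon V\to U$ be a Zariski locally trivial $\PP^1$-bundle and $u\in U(k)$. If $V$ is $+$-rational at one closed point of $q^{-1}(u)$, then it is so at all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
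(i) The derived direct summand theorem says that $A\to\bR\Gamma(Y,\cO_Y)$ splits in the derived category whenever $A$ is a regular noetherian ring and $Y\to\Spec A$ is proper and surjective \cite{Bha18}. Hence the maps on local cohomology are injective.

(ii) Both conditions in Definition \ref{def:plus} localize. For the normalization $\nu\colon Y\to V$, the trace $\nu_*\omega_Y\to\omega_V$ is generically an isomorphism and has torsion-free source. It is thus an isomorphism at $x$, so $(\nu_*\cO_Y)_x$ acts on $\omega_{V,x}$. The endomorphism ring of the canonical module of a Cohen--Macaulay local ring is the ring itself. Therefore $(\nu_*\cO_Y)_x=\cO_{V,x}$.

(iii) If $Y\to U$ is an alteration, then so is $Y\times_UV\to V$. The trace map of the latter is the pullback of the trace map of the former, twisted by the relative canonical bundle of $q$. Surjectivity and the Cohen--Macaulay property descend along the faithfully flat map $\cO_{U,q(x)}\to\cO_{V,x}$.

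(iv) We may assume that $V=U\times_R\PP^1_R$. Then $SL_2(R)$ acts on $V$, transitively on the closed points of $q^{-1}(u)$.
\end{proof}

\subsection{Vanishing up to alterations}
The other result we need from the literature is the following.

\begin{theorem}\label{thm:vanishing}
Let $V$ be integral, projective, and flat over $R$, and let $x\in V$ be a closed point. Let $f\colon Y\to V$ be an alteration and $a\in H^i_x(\bR f_*\cO_Y)$, where $i<\dim V$. Then there is an alteration $h\colon Y'\to Y$ such that $a$ maps to zero in $H^i_x(\bR(fh)_*\cO_{Y'})$.
\end{theorem}

In characteristic zero, take $Y'$ to be a resolution of $Y$. The target group is then zero by Grauert--Riemenschneider vanishing and local duality.

In residue characteristic $p$, the theorem is a case of \cite[Cor.~3.7]{BMP23}, which states the following. Let $(A,\fm)$ be an excellent local ring of residue characteristic $p$, let $Y$ be an integral proper $A$-scheme with absolute integral closure $Y^+$, and let $L$ be a big and semiample line bundle on $Y$. Then $H^i_{\fm}(\bR\Gamma(Y^+,L^{-1}))=0$ for $i<\dim Y$. We apply this with $A=\cO_{V,x}$ and with $L$ trivial, which is big because $f$ is generically finite. The class $a$ then vanishes on some finite cover of $Y$.

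\section{Birational subschemes of $\PP^1$-bundles}\label{sect:lifting}

In general $+$-rationality does not pass from the target of a birational morphism to its source. The following proposition shows that for a subscheme of a $\PP^1$-bundle, it only has to be checked at the generic points of the contracted lines. Note that $V$ is not assumed to be normal or Cohen--Macaulay.

\begin{proposition}\label{prop:lifting}
Let $U$ be integral, projective, and flat over $R$. Let $q\colon P\to U$ be a $\PP^1$-bundle, and let $V\subset P$ be an integral closed subscheme that maps birationally onto $U$. Let $u\in U$ be a closed point at which $U$ is $+$-rational, and set $C=q^{-1}(u)$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $C$ is not contained in $V$;
\item $C\subseteq V$, and $V$ is $+$-rational at the generic point $\eta$ of $C$.
\end{enumerate}
Then $V$ is $+$-rational at every point of $V\cap C$.
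\end{proposition}

\begin{proof}
Let $\pi\colon V\to U$ be the restriction of $q$. Set $E=V\cap C$ and $d=\dim V=\dim U$.

The fibers of $q$ have dimension one, so $R^i\pi_*\cO_V=0$ for $i\geq 2$, and $R^1\pi_*\cO_V$ is a quotient of $R^1q_*\cO_P=0$. By Lemma \ref{lem:basic}(ii), $U$ is normal at $u$, so $(\pi_*\cO_V)_u=\cO_{U,u}$. Hence
\begin{equation}\label{eq:base}
H^i_E(V,\cO_V)=H^i_u(\cO_U)\qquad\text{for all } i.
\end{equation}
If $f\colon Y\to V$ is an alteration, then $\pi f$ is an alteration of $U$, and
\begin{equation}\label{eq:baseY}
H^i_E(V,\bR f_*\cO_Y)=H^i_u(\bR(\pi f)_*\cO_Y).
\end{equation}
These identifications are compatible with pullback.

Let $x\in E$ be a closed point, and let $c\in H^i_x(\cO_V)$, with $i\leq d$, be a class that dies on an alteration $f\colon Y\to V$. We claim that $c=0$.

By \eqref{eq:base} and \eqref{eq:baseY}, the image of $c$ in $H^i_E(V,\cO_V)$ is a class in $H^i_u(\cO_U)$ that dies on $Y$. This image is zero, because $U$ is $+$-rational at $u$. In case (a) the set $E$ is finite, so $H^i_x(\cO_V)$ is a direct summand of $H^i_E(V,\cO_V)$, and the claim follows.

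In case (b), take the long exact sequence of cohomology with supports for a finite set of closed points of $E$, and pass to the limit over all such sets. This gives an exact sequence
\begin{equation}\label{eq:supports}
H^{i-1}_E(V,\cF)\longrightarrow H^{i-1}_\eta(\cF)\xrightarrow{\ \partial\ }\bigoplus_{y\in E(k)}H^i_y(\cF)\longrightarrow H^i_E(V,\cF),
\end{equation}
natural in the complex $\cF$. Taking $\cF=\cO_V$, we find $b\in H^{i-1}_\eta(\cO_V)$ with $c=\partial b$. Let $b_Y$ be the image of $b$ in $H^{i-1}_\eta(\bR f_*\cO_Y)$. Then $\partial b_Y=0$, since $c$ dies on $Y$. By \eqref{eq:supports} for $\cF=\bR f_*\cO_Y$, the class $b_Y$ is the image of some
\[
a\in H^{i-1}_E(V,\bR f_*\cO_Y)=H^{i-1}_u(\bR(\pi f)_*\cO_Y).
\]
Since $i-1<d$, Theorem \ref{thm:vanishing} applied to $U$ gives an alteration $Y'\to Y$ on which $a$ vanishes. Thus $b$ dies on $Y'$. But $V$ is $+$-rational at $\eta$, so $b=0$, and therefore $c=0$. This proves the claim.

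For $i<d$, every class in $H^i_x(\cO_V)$ dies on some alteration, by Theorem \ref{thm:vanishing} applied to the identity map of $V$. So the claim shows that these groups vanish, which means that $\cO_{V,x}$ is Cohen--Macaulay. For $i=d$, the claim says that all trace maps are surjective at $x$.
\end{proof}

\section{Proof of the main theorem}\label{sect:proof}

For a subvariety $V$ of $X$, let $\Sigma(V)$ be the set of closed points at which $V$ is not $+$-rational, and let $N(V)\subseteq V_k$ be its Zariski closure. Working with the closure means that we do not need to know whether the $+$-rational locus is open.

\begin{proposition}\label{prop:induction}
If $v\in I(N(V))$, then $c_w(V)\geq 2$ for some $w\geq v$.
\end{proposition}

\begin{proof}
We use descending induction on $\dim V$. If $V=X$, then $N(V)$ is empty by Lemma \ref{lem:basic}(i), and there is nothing to prove. So assume that $V\neq X$.

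Choose an irreducible component $Z$ of $N(V)$ with $v\in I(Z)$. By Lemma \ref{lem:ideal}, we may replace $v$ by a larger element so that $c_v(Z)>0$. Since $V$ is flat over $R$, we have $\ell(v)=\dim Z\leq\dim V_k<\dim X_k$. So there is a simple reflection $s$ with $vs>v$. By Lemma \ref{lem:raise}, $Z$ is not $s$-stable and $c_{vs}(Z^s)>0$. As $Z$ is a component of $N(V)$, and $Z^s$ is irreducible and strictly larger, we have
\begin{equation}\label{eq:Zs}
vs\in I(Z^s)\qquad\text{and}\qquad Z^s\not\subseteq N(V).
\end{equation}

We first observe that $V$ is not $s$-stable. If it were, then by Lemma \ref{lem:basic}(iv) the set $\Sigma(V)$ would be a union of fibers of $p_s$ on $k$-points. The same would hold for its closure, contradicting \eqref{eq:Zs}. Thus $m:=m_s(V)$ is defined. We claim that
\begin{equation}\label{eq:claim}
m\,c_{w'}(V^s)\geq 2\qquad\text{for some } w'\geq vs.
\end{equation}

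Suppose that $m\geq 2$. The variety $Z^s$ lies in some irreducible component $T$ of $(V^s)_k$, and $vs\in I(T)$ by \eqref{eq:Zs}. Lemma \ref{lem:ideal} gives $w'\geq vs$ with $c_{w'}(V^s)\geq c_{w'}(T)\geq 1$, which proves \eqref{eq:claim} in this case.

Now suppose that $m=1$. Then $V$ maps birationally onto $U:=p_s(V)$, inside the $\PP^1$-bundle $V^s\to U$. For $z\in X(k)$, let $C_z$ be the fiber of $p_s$ through $z$. The condition $C_z\not\subseteq N(V)$ defines an open subset $Z^\circ$ of $Z$, which is nonempty by \eqref{eq:Zs}. Since $Z$ is a component of the closure of $\Sigma(V)$, the set $\Sigma(V)\cap Z^\circ$ is dense in $Z$.

Let $z\in\Sigma(V)\cap Z^\circ$. If $C_z\subseteq V$, then $C_z$ contains a closed point at which $V$ is $+$-rational, so $V$ is $+$-rational at the generic point of $C_z$ by Lemma \ref{lem:basic}(ii). Thus one of the conditions (a), (b) of Proposition \ref{prop:lifting} holds. The conclusion of that proposition fails at $z$, so $U$ is not $+$-rational at $p_s(z)$. By Lemma \ref{lem:basic}(iii), every closed point of $C_z$ then lies in $\Sigma(V^s)$. These lines are dense in $Z^s$, so
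\[
Z^s\subseteq N(V^s).
\]
Hence $vs\in I(N(V^s))$, and the induction hypothesis for $V^s$ gives \eqref{eq:claim}.

Finally, take $w'$ as in \eqref{eq:claim} and set $w=w's$. Since $V^s$ is $s$-stable and $c_{w'}(V^s)>0$, Lemma \ref{lem:raise}(i) shows that $w<w'$. By Lemma \ref{lem:raise}(ii), we have $c_w(V)=m\,c_{w'}(V^s)\geq 2$. From $v<vs\leq w'$ and $w's<w'$, the lifting property of Bruhat order gives $v\leq w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Proposition \ref{prop:induction}, we have $v\notin I(N(V))$, so a general translate $gX^v$ misses $N(V)$. Then $V$ is $+$-rational at all closed points of $V\cap gX^v$, and so at all of its points by Lemma \ref{lem:basic}(ii).

(ii) We have $v\in I(Z)$ and $v\notin I(N(V))$, so $Z\not\subseteq N(V)$.

(iii) For $G/B$, take $v$ to be the identity in (i), so that $X^v=X_k$, and use that every point of $V$ specializes to a point of $V_k$. Pullback along $G/B\to G/P$ sends distinct Schubert classes to distinct Schubert classes. So the inverse image of a multiplicity-free subvariety of $G/P$ is multiplicity-free, and Lemma \ref{lem:basic}(iii) completes the proof.
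\end{proof}

\begin{remark}
The bound $1$ in Theorem \ref{thm:main} cannot be raised to $2$. A curve of bidegree $(2,2)$ in $\PP^1\times\PP^1$ can be integral and have a node.
\end{remark}

\section{Degenerations and affine cones}\label{sect:cones}

\begin{proof}[Proof of Corollary \ref{cor:degenerations}]
The closure $V$ is a multiplicity-free subvariety, so it is $+$-rational by Theorem \ref{thm:main}(iii). The fiber $V_k$ is a Cartier divisor on $V$, and hence is Cohen--Macaulay. Every component of $V_k$ has a nonzero, nonnegative Schubert expansion, so no component can have multiplicity greater than one. Thus $V_k$ is generically reduced, and therefore reduced.
\end{proof}

\begin{example}
Let $K$ be the fraction field of $R$, and let $\Lambda_1,\dots,\Lambda_r$ be lattices in $K^n$. The associated \emph{Mustafin variety} is the closure of the diagonally embedded $\PP^{n-1}_K$ in $\PP(\Lambda_1)\times_R\cdots\times_R\PP(\Lambda_r)$. It is known to be normal and Cohen--Macaulay, with reduced special fiber \cite{CHSW11}. The diagonal is multiplicity-free, so every Mustafin variety is $+$-rational, whether $R$ has equal or mixed characteristic.
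\end{example}

To pass from $V$ to the cone over it, we combine Theorem \ref{thm:main} with Brion's degeneration and a degree argument of Fedder and Watanabe \cite{FW89}.

\begin{proof}[Proof of Corollary \ref{cor:cones}]
Let $A=\bigoplus_{n\geq0}H^0(V,L^n)$, with homogeneous maximal ideal $\fm$. We may assume that $d:=\dim V\geq 1$. By \cite[Thm.~0.1]{Bri03}, the group $H^i(V,L^n)$ vanishes when $i>0$ and $n\geq 0$, and also when $i<d$ and $n<0$. Hence $A$ is Cohen--Macaulay, and
\[
H^{d+1}_{\fm}(A)=\bigoplus_{n<0}H^d(V,L^n).
\]

We show that Frobenius acts injectively on this module. The closure of the $B$-orbit of $V$ in the Hilbert scheme contains a $B$-fixed point. So there is a flat family $\cV\subseteq G/P$ over $k[[t]]$ whose generic fiber is a translate of $V_{k((t))}$ and whose closed fiber $V_0$ is $B$-stable. By Corollary \ref{cor:degenerations}, $V_0$ is a reduced Cohen--Macaulay union of Schubert varieties of dimension $d$. Such a union is Frobenius split \cite[Ch.~2]{BK05}, so all the Frobenius maps
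\[
H^i(V_0,L^n)\to H^i(V_0,L^{pn})
\]
are injective. For $i<d$ the source vanishes when $n\ll0$, since $V_0$ is Cohen--Macaulay, and hence it vanishes for all $n<0$.

It follows that for $n<0$, the module $H^d(\cV,L^n)$ is free over $k[[t]]$ and its formation commutes with base change. The linearized Frobenius map $F^*H^d(\cV,L^n)\to H^d(\cV,L^{pn})$ is injective modulo $t$, so it is injective. Translations preserve the isomorphism class of $L$. Passing to the generic fiber therefore shows that $H^d(V,L^n)\to H^d(V,L^{pn})$ is injective, as required.

The punctured spectrum of $A$ is smooth over $V$. It is $F$-rational by Theorem \ref{thm:main}(iii), since $F$-rationality ascends along smooth morphisms \cite{Vel95}. So the parameter test submodule of $\omega_A$ has finite colength. The graded dual of the quotient is a graded submodule $M\subseteq H^{d+1}_{\fm}(A)$ of finite length that is stable under Frobenius, and $A$ is $F$-rational exactly when $M=0$ (see \cite{Smi97,BST15}). A nonzero homogeneous element of $M$ would have negative degree, so its Frobenius iterates would be nonzero elements of $M$ in infinitely many degrees. Thus $M=0$.
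\end{proof}

\section{Quiver loci and Frobenius splitting}\label{sect:Frobenius}

In this section $R=k$ has characteristic $p>0$. The orbit closures of $GL(a)\times GL(b)$ in the flag variety are known to be multiplicity-free (compare \cite{Bri01}). We include a short proof which rules out inseparable projections, and so covers $p=2$.

\begin{lemma}\label{lem:units}
Let $A\subseteq\Mat(n,n)$ be a unital subalgebra whose unit group $H=A^\times$ has finitely many orbits on the flag variety $X$ of $GL(n)$. Then every $H$-orbit closure in $X$ is multiplicity-free.
\end{lemma}

\begin{proof}
Let $V$ be the closure of the orbit of $x$. We use descending induction on $\dim V$, the case $V=X$ being clear. Let $V\neq X$ and $c_w(V)>0$, and choose $s$ with $ws>w$. By Lemma \ref{lem:raise}, $V$ is not $s$-stable and $c_w(V)=m_s(V)\,c_{ws}(V^s)$. The variety $V^s$ is irreducible and $H$-stable, so it is an orbit closure, and $c_{ws}(V^s)\leq1$ by induction.

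It remains to see that $m_s(V)=1$. Preserving a flag is a linear condition on an endomorphism. So the scheme-theoretic stabilizers of $x$ and $p_s(x)$ in $H$ are the unit groups of subalgebras $A'\subseteq A''$ of $A$. The two orbits have the same dimension, so $A'=A''$. Hence $p_s$ maps the orbit of $x$ isomorphically onto the orbit of $p_s(x)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:typeD}]
Recall that $F$-rationality ascends along smooth morphisms \cite{Vel95} and descends along faithfully flat ones. It therefore depends only on the smooth equivalence class of a singularity.

Let $G=GL(a+b)$ and $K=GL(a)\times GL(b)$. The group $K$ is the unit group of a subalgebra of block diagonal matrices, and it has finitely many orbits on $G/B$. By Lemma \ref{lem:units} and Theorem \ref{thm:main}(iii), their closures are $F$-rational. The smooth morphisms $G\to G/B$ and $G\to K\backslash G$ match these closures with the $B$-orbit closures in $K\backslash G$. This proves (iii).

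Let $\Omega$ be a type $D$ quiver locus. By \cite[Thm.~1.1]{KR21}, the product of $\Omega$ with a smooth variety is isomorphic to an open subset of a parabolic orbit closure in some $K\backslash G$. Such an orbit closure is also a Borel orbit closure, so $\Omega$ is $F$-rational. A type $A$ quiver locus is a type $D$ quiver locus for a dimension vector with some zero entries, so (i) follows. Every smooth equivalence class of singularity of a Borel orbit closure in a double Grassmannian occurs in a type $D$ quiver locus \cite[\S 2.4]{KR21}, which gives (ii).

Finally, a Gorenstein $F$-rational ring of finite type over $k$ is strongly $F$-regular \cite{HH94}, and so its Frobenius map splits. Quiver loci are affine, so this proves the last statement.
\end{proof}

\end{document}
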